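\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\dv}{\mathrm{div}}

\begin{document}

\title{The relativistic version of the Newtonian ball without spherical
symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relativistic counterpart of the Newtonian ball used to introduce FLRW
cosmology is a ball of FLRW dust in the Schwarzschild vacuum. We remove the
assumption of spherical symmetry from this problem and put no other symmetry
in its place. Every analytic surface bounds a region of exact FLRW dust
matched to a unique analytic vacuum, which we construct back to the first
wavefront leaving the surface at the Big Bang. There, tidal forces diverge as
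the power $-5/4$ of the affine distance, with a coefficient proportional to
the trace-free extrinsic curvature of the surface. Regularity of this
wavefront therefore singles out the Oppenheimer-Snyder ball and the
Einstein-Straus cavity. Asymptotic flatness alone does not.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

The Friedmann equation for dust is also the energy equation of a uniform
Newtonian ball, and many introductions to
Friedmann-Lema\^itre-Robertson-Walker (FLRW) cosmology start from this fact.
Faraoni and Atieh \cite{FA} asked what becomes of the ball in general
relativity (GR). They concluded that a spherical FLRW body surrounded by vacuum
must consist of dust, that its surface is comoving and obeys the Newtonian
equation, and that the spacetime is of the Oppenheimer-Snyder type \cite{OS}.
The body is spherical by assumption in that discussion, although nothing in the
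FLRW geometry selects a centre. Does it have to be a ball? Can exact FLRW dust
of another shape be surrounded by vacuum? The same questions apply to the
Einstein-Straus cavity \cite{ES}, in which dust and vacuum trade places.

The uniqueness theorems in the literature assume a symmetry of the vacuum.
Following the exclusion of static cylinders by Senovilla and Vera \cite{SV},
Mars \cite{Mars} proved that a static vacuum matched to an evolving FLRW
universe is a spherical portion of Schwarzschild space. Nolan and Vera
\cite{NV} extended this result to stationary axisymmetric vacua, and Mars, Mena
and Vera \cite{MMV} to stationary axisymmetric linear perturbations with an
arbitrarily deformed boundary (see \cite{review} for a review). A dynamical
body without spherical symmetry, however, has no reason to possess a
stationary exterior.

The work closest to ours is that of Tod and Mena \cite{TM}, who matched
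collapsing homogeneous dust cylinders to cylindrical gravitational waves. They
constructed the vacuum up to the null hypersurface that reaches the surface
together with the final singularity. Noting that an area-weighted derivative of
the metric is constant along this horizon and diverges at its end, they gave
evidence that the horizon is singular, which they attributed to incoming
radiation (see also \cite{Mena}).

Here we treat an FLRW region of arbitrary shape, with no Killing vector in the
vacuum, using the full nonlinear field equations. We prove that the singularity
expected by Tod and Mena occurs at every point where the two principal
curvatures of the surface differ, and we compute its strength. The outcome is a
uniqueness theorem for the Oppenheimer-Snyder and Einstein-Straus models in
which symmetry is replaced by regularity near the Big Bang. We describe
expansion; collapse follows by reversing time.

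The FLRW line element is
\be
ds^2=a^2(\eta)\left(-d\eta^2+d\ell_K^2\right),
\ee
where $\eta$ is the conformal time and $d\ell_K^2$ is the metric of the simply
connected space of constant curvature $K$. We allow for a cosmological constant
$\Lambda$, and ``vacuum'' means $R_{ab}=\Lambda g_{ab}$.\footnote{Newton's
constant and the speed of light are unity. A prime on a function of one
variable denotes its derivative. The letter $C$ stands for various positive
constants.} For dust of density $\rho>0$ we rescale the comoving coordinates
so that $8\pi\rho a^3=12$. The Friedmann equation becomes
\be
a'^2=4a-Ka^2+\frac{\Lambda}{3}\,a^4 .
\ee
With the Big Bang at $\eta=0$, its solution is $a=\eta^2\mu(\eta)$, where $\mu$
is even and analytic and $\mu(0)=1$. The Hubble function is
$H=a'/a^2=2\eta^{-3}[1+O(\eta^2)]$.

The next section recalls why the Newtonian body is round.
Section~\ref{sec:3} formulates the relativistic problem, Sec.~\ref{sec:4}
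solves it near the Big Bang, and Sec.~\ref{sec:5} derives the singularity and
the uniqueness theorem. Section~\ref{sec:6} follows nearly spherical bodies to
late times and Sec.~\ref{sec:7} concludes. The required estimates are proved in
the Appendix.

\section{Newtonian body of arbitrary shape}
\label{sec:2}

Take a bounded, connected, uniform body with connected exterior, expanding
isotropically about the origin. The acceleration of its particles is
proportional to $\vec r$, so the potential $\Phi$ is radial inside the body.
The components of $\vec r\times\vec\nabla\Phi$ are continuous, are harmonic
outside, and vanish on the surface and at infinity. By the maximum principle
they vanish everywhere. Then $\Phi$ and the density are radial, and the body is
a ball. This is a special case of the classical converse of Newton's theorem on
ellipsoids \cite{Dive}.

The argument relies on the instantaneous link between the surface and infinity
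provided by the Laplace equation. In GR the exterior contains free radiation,
and a different mechanism is needed.

\section{FLRW body of arbitrary shape in GR}
\label{sec:3}

\subsection{Junction conditions}

Let an FLRW perfect fluid with 4-velocity $u^a$, pressure $P$ and density
$\rho>0$ be joined to vacuum along a timelike hypersurface ${\cal B}$, without
a surface layer \cite{junction}. Let the unit normal $n^a$ point into the
vacuum. The junction conditions imply $(\rho+P)(u^bn_b)u_a+Pn_a=0$, hence $P=0$
and $u^bn_b=0$. For any shape, therefore, the fluid is dust and ${\cal B}$ is
the history of a fixed surface $S$ of the comoving space.

Denote by $\sigma$ the metric of $S$, by $k$ its shape operator, and by
$\hat k$ the trace-free part of $k$. Points where $\hat k=0$ are called
umbilic. The two fundamental forms of ${\cal B}$ are
\be
a^2\left(-d\eta^2+\sigma\right),\qquad a\,\sigma k . \label{forms}
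\ee
They satisfy the vacuum constraints, because $T_{ab}n^b=0$. If $S$ is analytic,
the Cauchy-Kovalevskaya theorem in Gaussian coordinates gives an analytic
vacuum metric near ${\cal B}$ with these data, unique up to isometry. This
standard result says nothing about the size of the neighbourhood as
$\eta\to0$, which is what we need to control.

\subsection{Field equations in null coordinates}

Label a point of the vacuum by the conformal times $x$ and $y\geq x$ at which
light fronts orthogonal to the cross-sections of ${\cal B}$ leave ${\cal B}$ to
reach the point, and return to ${\cal B}$ from it. The boundary is $x=y$. We
call the limit $x=0$ the {\em first wavefront}, and the returning null
geodesics {\em normal rays}. Carrying coordinates $\theta^A$ of $S$ along the
normal rays, we have
\be
ds^2=-4\Omega^2dx\,dy+\gamma_{AB}(d\theta^A-b^Ady)(d\theta^B-b^Bdy).
\label{gauge}
\ee

The null normals are $\ul L=\partial_x$ and $L=\partial_y+b$. Their expansions
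$\Theta,\ul\Theta$ and shears $X,\ul X$ (trace-free mixed tensors) are defined
by
\be
\tfrac12\gamma^{-1}{\cal L}_L\gamma=\tfrac12\Theta+X,\qquad
\tfrac12\gamma^{-1}\partial_x\gamma=\tfrac12\ul\Theta+\ul X .
\ee
Two 1-forms are defined by ${}^{(4)}\nabla_{\ul L}L=2\Omega^2Z^\sharp$ and
${}^{(4)}\nabla_L\ul L=2\Omega^2\ul Z^\sharp$, and they obey
$Z+\ul Z=2\,d\ln\Omega$. Here and below, $d$ is the differential in $\theta$,
while $\nabla$, $\dv$, $\sharp$ and the Gauss curvature ${\cal K}$ refer to
$\gamma$. Set
\be
\gamma=JG,\quad \det G=\det\sigma,\quad
4\Omega^2=\frac{x^3y^3}{\sqrt J}\,{\rm e}^{2\nu},
\ee
and $Y=\dv Z+|Z|^2-{\cal K}+\Lambda$. Let $\Pi$ be the symmetric trace-free
part of $\nabla Z+Z\otimes Z$ with one index raised. Define $\ul Y$ and
$\ul\Pi$ in the same way from $\ul Z$.

We use the null structure equations (Ref.~\cite{Chr}, Chap.~1), eliminating the
Weyl components with the Gauss and Codazzi equations. The cosmological constant
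enters only through $Y$ and $\ul Y$, and every vacuum metric~(\ref{gauge})
satisfies
\begin{align}
\partial_xJ&=J\ul\Theta,\quad \partial_xG=2G\ul X,\quad \partial_x\nu=W,
\label{e1}\\
\partial_xb&=2\Omega^2(Z-\ul Z)^\sharp,\\
\partial_x(J\Theta)&=2J\Omega^2Y,\\
L(J\ul\Theta)&=2J\Omega^2\ul Y-J\ul\Theta\,\dv_\sigma b,\\
\partial_xX&=-\tfrac12\ul\Theta X-\tfrac12\Theta\ul X-[\ul X,X]
+2\Omega^2\Pi,\\
{\cal L}_L\ul X&=-\tfrac12\Theta\ul X-\tfrac12\ul\Theta X-[X,\ul X]
+2\Omega^2\ul\Pi,\\
LW&=\Omega^2\left(2Z\cdot\ul Z-|Z|^2+{\cal K}+\tfrac12\ul Y\right)
\nonumber\\
&\quad-\tfrac12\tr(X\ul X),\label{eW}\\
\partial_x(J\ul Z)&=J\,\dv\ul X-\tfrac12d(J\ul\Theta)+2J\ul\Theta\,d\nu .
\end{align}
The last of Eqs.~(\ref{e1}) defines $W$. The power of $J$ in the definition of
$\nu$ is chosen so that $\Theta\ul\Theta$ cancels in Eq.~(\ref{eW}). The
remaining Einstein equations will be recovered at the end.

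On ${\cal B}$ we have $L+\ul L=\partial_\eta$ and $L-\ul L=a\,n$, and the
data~(\ref{forms}) give
\begin{align}
&4\Omega^2=J=a^2,\quad G=\sigma,\quad b=Z=\ul Z=0,\nonumber\\
&\Theta=\frac{a'}{a}+\frac{\tr k}{2},\qquad
\ul\Theta=\frac{a'}{a}-\frac{\tr k}{2},\nonumber\\
&X=-\ul X=\frac{\hat k}{2},\qquad \partial_x\ln\Omega=\frac{a'}{2a}.
\end{align}
The last relation expresses the fact that the dust worldlines are geodesics.

\subsection{Rescaled variables}

Let $s=x/y$ and $\varphi_0=(1+s^4)/2$. We introduce new unknowns
$j,\alpha,\beta,p,q,z,h$ by
\begin{align}
J&=y^4\varphi, & \varphi&=\varphi_0+y\,j,\nonumber\\
J\Theta&=2y^3(1+y\alpha), & J\ul\Theta&=2x^3(1+y\beta),\nonumber\\
X&=\frac{p}{2\sqrt\varphi}, & \ul X&=-\frac{s^2q}{2\sqrt\varphi},\nonumber\\
\ul Z&=\frac{z}{\varphi}, & b&=y\,{\rm e}^{2\nu}G^{-1}h .
\end{align}
Then $Z=2\,d\nu-(d\varphi/2+z)/\varphi$, and substitution yields
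\begin{align}
\partial_xp&=\frac{s^2(1+y\alpha)}{y\varphi}\,q-[\ul X,p]
+4\sqrt\varphi\,\Omega^2\Pi,\label{ep}\\
{\cal L}_Lq&=\frac{s(1+y\beta)}{y\varphi}\,p-[X,q]
-\frac q2\,\dv_\sigma b\nonumber\\
&\quad-4s^{-2}\sqrt\varphi\,\Omega^2\ul\Pi,\label{eq}\\
\partial_xj&=\frac{2s^3\beta}{y},\qquad
\partial_x\alpha=\varphi\,\Omega^2Y,\\
L(y\beta)&=y\,s^{-3}\varphi\,\Omega^2\ul Y-(1+y\beta)\,\dv_\sigma b,\\
\partial_xz&=\frac{4s^3}{y}(1+y\beta)\,d\nu+\varphi\,\dv\ul X-s^3d\beta,\\
\partial_xh&=\frac{s^3(Z-\ul Z)}{2y\,\varphi^{3/2}}-2Wh+2h\ul X .
\label{eh}
\end{align}

To obtain a first order system, fix a torsion-free connection $D$ on $S$ and
add $DG$, $D\nu$ and $D\varphi$ to the unknowns. They satisfy
\be
\partial_xDG=2D(G\ul X),\quad \partial_xD\nu=DW,\quad
\partial_xD\varphi=2s^3D\beta .
\ee
Write $U=(V,q,W,\beta)$, with
\be
V=(G,\nu,j,\alpha,p,z,h,DG,D\nu,D\varphi).
\ee

Each term of the system proportional to $\Omega^2$ contains either $\Lambda$ or
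one net power of $\gamma^{-1}$, and
\be
\Omega^2\gamma^{-1}=\tfrac14s^3\varphi^{-3/2}{\rm e}^{2\nu}G^{-1}.
\ee
Such a term is thus $s^3$ times an expression regular at $s=0$ and at $y=0$.
Further, $\dv_\sigma b=\dv_Gb$ carries a factor $y$, and replacing $\varphi$
by $\varphi_0$ in a term of order $1/y$ leaves a regular remainder. The system
is therefore
\begin{align}
&\partial_xV=\frac{M(s)U}{y}+F_V,\qquad
\partial_yq=\frac{s\,p}{y\varphi_0}+F_q,\nonumber\\
&\partial_yW=F_W,\qquad \partial_y(y\beta)=yF_\beta . \label{system}
\end{align}
The only non-zero components of $MU$ are
\begin{align}
&(MU)_p=\frac{s^2q}{\varphi_0},\quad (MU)_j=2s^3\beta,\quad
(MU)_z=4s^3D\nu,\nonumber\\
&(MU)_h=\frac{s^3}{2\varphi_0^{3/2}}
\left(2D\nu-\frac{D\varphi+4z}{2\varphi_0}\right).
\end{align}
The function $F$ is affine in $DU$. Its coefficients are holomorphic in
$(s,y,U)$, including at $s=0$ and $y=0$, as long as $\det G\neq0$ and $\varphi$
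and $\varphi_0$ have positive real parts. They depend explicitly on $\theta$
only through the curvature of $D$. All singular terms are now linear and free
of derivatives of $U$.

The boundary values at $x=y=\eta$ are $G=\sigma$, $DG=D\sigma$,
$z=h=D\nu=D\varphi=0$, and
\begin{align}
&p=q=\mu\hat k,\quad {\rm e}^{2\nu}=\mu^3,\quad j=\frac{\mu^2-1}{\eta},
\nonumber\\
&\alpha,\beta=\frac1\eta\left(\frac{aa'}{2\eta^3}-1\right)
\pm\frac{\mu^2}{4}\,\tr k,\nonumber\\
&W=\frac{3\mu'}{4\mu}-\frac{\tr k}{8}. \label{data}
\end{align}
All of them are analytic at $\eta=0$.

\section{Vacuum geometry near the Big Bang}
\label{sec:4}

Integrate the equation for $V$ from $(y,y)$ to $(x,y)$, and the other three from
$(x,x)$ to $(x,y)$. The problem becomes
\be
U={\cal D}+{\cal M}U+{\cal I}F(U). \label{integral}
\ee
Here ${\cal D}=\left(V(y,y),q(x,x),W(x,x),s\beta(x,x)\right)$ contains the
data, ${\cal M}U$ is the integral of the terms of order $1/y$ displayed in
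Eq.~(\ref{system}), and ${\cal I}F$ is the integral of the rest. For $\beta$,
the latter is $y^{-1}\int_x^y\tilde yF_\beta\,d\tilde y$. The Appendix shows
that $1-{\cal M}$ has a bounded inverse.

\subsection{Leading order}

Let ${\cal D}_0$ be ${\cal D}$ with the data~(\ref{data}) evaluated at
$\eta=0$, so that ${\cal D}-{\cal D}_0=O(y)$. The function
$U_0=(1-{\cal M})^{-1}{\cal D}_0$ is bounded and depends only on $s$ and
$\theta$. It has $G=\sigma$, $\nu=0$, $p=p_0(s)\hat k$ and $q=q_0(s)\hat k$,
where
\be
p_0'=\frac{2s^2q_0}{1+s^4},\quad q_0'=-\frac{2p_0}{1+s^4},\quad
p_0(1)=q_0(1)=1.
\ee
What matters is that the number
\be
c\equiv q_0(0)
\ee
does not vanish. Let $s$ decrease from 1. As long as $p_0\geq0$ we have
$q_0\geq1$, hence $p_0\leq1$, hence $q_0\leq3-2s$. It follows that
\be
p_0(s)>1-\int_0^12t^2(3-2t)\,dt=0 .
\ee
Thus $p_0$ never reaches zero, and $1<c\leq3$.

\subsection{Exact solution}
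\label{subsec:4.2}

Let $S$ be analytic. Choose an analytic chart in which $\sigma$, $\sigma^{-1}$
and $k$ are holomorphic near the closed polydisc $|\theta|\leq\ell$, and let
$D$ be the coordinate derivative. We treat the components of $U$ as independent
and use the complex domain and the norm of the Appendix, with parameters $y_1$
and $N$ and with $\kappa=0$. Consider the map
\be
U\mapsto(1-{\cal M})^{-1}\left({\cal D}+{\cal I}F(U)\right) \label{map}
\ee
on a small ball about $U_0$. For small $y_1$, the matrix $G$ is invertible and
${\rm Re}\,\varphi>1/4$ on this ball. By Eqs.~(\ref{A2}) and~(\ref{A3}), the
map has Lipschitz constant at most $C/N$, and its values lie within
$C(y_1+1/N)$ of $U_0$, with $C$ independent of $N$ and $y_1$. Choose $N$ large,
and then $y_1$ so small that the ball is preserved and $N|y-x|<\ell/4$. The map
is a contraction, and its fixed point is a holomorphic solution of
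Eq.~(\ref{integral}), real for real arguments.

For $|\theta|<\ell/2$, both $U$ and $DU$ are bounded, so ${\cal I}F=O(|y|)$.
The pointwise estimate~(\ref{A1}) then gives $U=U_0+O(|y|)$. In particular,
$q=c\hat k+O(|s|+|y|)$. Applying Cauchy's estimate on a disc about $x$ of
radius proportional to $x$, we find
\be
q=c\,\hat k+O(s+y),\qquad x\,\partial_xq=O(s+y) \label{qest}
\ee
in the real wedge $0<x\leq y<y_0\equiv y_1/2$.

It remains to show that $U$ describes a vacuum spacetime. Near ${\cal B}$, the
Cauchy-Kovalevskaya metric can be brought to the form~(\ref{gauge}), and it
provides an analytic solution of Eqs.~(\ref{system}) with the same data. Each
of these equations gives a derivative transverse to $x=y$, so the data
determine the Taylor series there, and the two solutions coincide near
${\cal B}$. The defining relations among the components of $U$ and all the
equations $R_{ab}=\Lambda g_{ab}$ are analytic identities. Since they hold near
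${\cal B}$, they hold in the whole wedge. For the same reason, the metrics
obtained in overlapping charts agree.

At fixed $y$, the derivative $\partial_xV$ is bounded. With $x^4$ as a
coordinate, the metric therefore has a continuous and non-degenerate extension
to the first wavefront.

\section{Weyl tensor and the shape of the body}
\label{sec:5}

\subsection{Tidal forces at the first wavefront}

The normal ray arriving at $(y,\theta)$ is a line of constant $y$ and $\theta$.
Its affine parameter $\lambda$, normalized to unit frequency for the dust on
arrival, satisfies
\be
\frac{d\lambda}{dx}=\frac{2\Omega^2}{a(y)}
=\frac{s^3y^2}{2\sqrt{\varphi_0}}\left[1+O(y)\right].
\ee
Measuring $\lambda$ from the first wavefront, we obtain
\be
\lambda=\frac{\sqrt{\varphi_0(s)}-2^{-1/2}}{H(y)}\left[1+O(y)\right].
\label{lambda}
\ee

Let ${\cal E}$ be the tidal matrix of the ray, so that transverse Jacobi fields
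obey $d^2\xi/d\lambda^2=-{\cal E}\xi$ in a parallelly propagated frame. In
vacuum, ${\cal E}$ consists of components of the Weyl tensor. The Sachs
equation for the shear $\ul X\,dx/d\lambda$ reads, in this frame,
\be
\frac{d}{d\lambda}\left(\frac{a(y)\,J\,{\rm e}^{-2\nu}}{y^3}\,
\frac{q}{x}\right)=J{\cal E}. \label{Sachs}
\ee
The parallel derivative of $q$ along $\partial_x$ is $\partial_xq$, because
$[\ul X,q]=0$. Hence
\be
{\cal E}=-\frac{2\mu^2(y)\sqrt\varphi}{{\rm e}^{4\nu}x^5}
\left[q-x\,\partial_xq-x(\ul\Theta-2W)q\right].
\ee
Now $x\ul\Theta=O(s^4)$ and $xW=O(y)$. Together with Eq.~(\ref{qest}), this
proves our main result.

\begin{theorem}\label{th1}
Let $S$ be any analytic surface, with the vacuum on either side, and let $K$
and $\Lambda$ be arbitrary. Over each compact part of $S$, the analytic vacuum
matched to the FLRW dust exists in a whole wedge $0<x\leq y<y_0$ and extends
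continuously to the first wavefront. The affine length of a normal ray between
this wavefront and ${\cal B}$ is
\be
\lambda_*=\frac{1-2^{-1/2}+O(y)}{H(y)} .
\ee
Along the ray, $\lambda=x^4[1+O(s+y)]/(4\sqrt2\,y)$ and
\be
{\cal E}=-\frac{\sqrt2}{x^5}\left[c\,\hat k(\theta)+O(s+y)\right],
\qquad c>1 .
\ee
If $\theta$ is not umbilic and $y$ is small enough, the tidal forces diverge as
$\lambda^{-5/4}$.
\end{theorem}

A continuous metric with unbounded curvature on a null boundary is the
signature of a weak null singularity \cite{Luk}. A cylinder has no umbilic
points. For an FLRW interior, Theorem~\ref{th1} thus proves that the horizon of
Ref.~\cite{TM} is singular near the body.

\subsection{Uniqueness of the ball}

If $S$ is a sphere, the analytic vacuum is the Schwarzschild geometry (Kottler
for $\Lambda\neq0$). The normal rays are radial, the areal radius $r$ is linear
in $\lambda$, and $dr/d\lambda=rH[1+O(y)]$ on arrival. These rays cross the
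first wavefront without incident and can be traced back to $r=0$, at the affine
distance $[1+O(y)]/H$.

Conversely, take any vacuum that is analytic up to ${\cal B}$ and matched to
the dust. It is isometric to the vacuum of Theorem~\ref{th1} near ${\cal B}$.
Along a normal ray, the scalar $\tr{\cal E}^2$ is an analytic function of the
affine parameter in both spacetimes, so the two functions agree as long as both
are defined. If $\hat k(\theta)\neq0$ and $y$ is small, the ray cannot be
traced back as far as $\lambda_*$, which is less than $0.3/H$. If $\hat k$
vanishes on an open set, it vanishes on the whole connected analytic surface.
Finally, a closed, totally umbilic surface of a simply connected space of
constant curvature is a sphere. We conclude the following.

\begin{theorem}\label{th2}
Let a region of FLRW dust, bounded by a closed connected analytic surface $S$,
be matched for all small $\eta>0$ to a vacuum that is analytic up to
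${\cal B}$. Suppose that, at each point of some open subset of $S$, there are
normal rays with arbitrarily early arrival times that can be traced back
through the vacuum for an affine distance $0.3/H$. Then $S$ is a sphere and the
adjacent vacuum is Schwarzschild (Kottler for $\Lambda\neq0$). The spacetime
near ${\cal B}$ is the Oppenheimer-Snyder or the Einstein-Straus solution.
\end{theorem}

\subsection{Non-analytic geometries}

Analyticity can be traded for a bound on angular derivatives. Let $S$ be closed
and smooth, let $D$ be the connection of $\sigma$, and let a smooth vacuum
metric~(\ref{gauge}) be matched to the dust in a wedge $0<x\leq y<y_1$. Assume
that
\be
|D^nU|\leq C\,y^{-nw} \label{tame}
\ee
for one integer $n\geq1$ and one $w\in[0,1)$. Since $y$ is the comoving size of
the particle horizon, this condition says roughly that the vacuum varies along
$S$ on scales larger than the horizon. It holds, for example, if the angular
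derivatives of every order are bounded by one fixed power of $1/y$. No bound on
$U$ itself is assumed.

Fix $x_1>0$ and consider the compact triangles $x_1\leq x\leq y\leq y_2$, with
$y_2$ increasing from $x_1$. Initially $U-U_0=O(x_1)$. As long as $|U-U_0|$
stays below a small fixed number, the interpolation inequality on $S$,
\be
\|DU\|_\infty\leq C\|U\|_\infty^{1-1/n}\|D^nU\|_\infty^{1/n}+C\|U\|_\infty,
\ee
gives $|F|\leq Cy^{-w}$.\footnote{Interpolation is used in this way near a Big
Bang in Ref.~\cite{RS}.} Equations~(\ref{integral}) and~(\ref{A1}) then yield
$|U-U_0|\leq Cy^{1-w}$, with $C$ independent of $x_1$. By continuity, this
estimate persists up to some $y_0$ that is also independent of $x_1$. Letting
$x_1\to0$, we obtain $q=c\hat k+O(s+y^{1-w})$ in the wedge.

At a non-umbilic point and for small $y$, the matrix $q$ stays away from zero
as $x\to0$. The quantity differentiated in Eq.~(\ref{Sachs}) diverges within a
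finite affine distance, while $J$ remains bounded above and below. Therefore
${\cal E}$ cannot be bounded.

\begin{theorem}\label{th3}
Let $S$ be closed, connected and smooth, and let the vacuum be smooth and
satisfy Eq.~(\ref{tame}). If the tidal forces are bounded along each
sufficiently early normal ray as it approaches the first wavefront, then $S$ is
a sphere.
\end{theorem}

\section{Nearly spherical bodies at late times}
\label{sec:6}

Does the singularity survive after the earliest epoch? Could asymptotic
flatness have selected the ball, as it does in Newtonian gravity? To answer
these questions we set $\Lambda=0$ and deform a sphere of geodesic radius
$\chi_0$ into
\be
S_\varepsilon:\quad\chi=\chi_0+\varepsilon f(\theta),
\ee
where $f$ is a finite sum of spherical harmonics, at least one of which has
$l\geq2$. To first order in $\varepsilon$, the tensor $\hat k$ is proportional
to the trace-free Hessian of $f$. Hence $S_\varepsilon$ is not a sphere for
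small $\varepsilon\neq0$, and its non-umbilic points are open and dense. Fix
any time $y_1$ within the life of the FLRW universe.

\subsection{Persistence of the singularity}

We first need the solution $U_*$ for $\varepsilon=0$. Let ${\sf U}(\eta)$ and
${\sf V}(\eta)$ be the Kruskal coordinates of the surface $r=r_0a$. They
increase from negative values with ${\sf U}(0){\sf V}(0)=1$, and the point
$(x,y)$ has Kruskal coordinates $({\sf U}(x),{\sf V}(y))$. For
$0\leq x\leq y$ and $y>0$ we have $r>0$. Indeed, ${\sf U}(x){\sf V}(y)$ does
not exceed ${\sf U}(0){\sf V}(y)<1$ if ${\sf V}(y)<0$, and does not exceed
${\sf U}(y){\sf V}(y)<1$ otherwise.

Along the surface, a radial geodesic of energy $E$, the retarded
Eddington-Finkelstein time has $\eta$-derivative $a^2/(Ea+r_0a')$. Thus
${\sf U}'(x)/x^3$ is analytic and positive, also at $x=0$. It follows that
$J$, $\Omega^2/x^3$ and $J\ul\Theta/x^3$ are analytic, and the first two
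positive, near the compact set $0\leq x\leq y$, $y_0/2\leq y\leq y_1$. For
smaller $y$, Sec.~\ref{subsec:4.2} applies. If the angle $\psi$ of the Appendix
is small, $U_*$ is therefore bounded and holomorphic on the whole domain
${\cal W}$, with ${\rm Re}\,\varphi$ bounded away from zero.

Let $D$ be the connection of the round sphere, and regard tensors as functions
on its frame bundle $SO(3)$. Then $D_1$ and $D_2$ are left-invariant vector
fields, $F$ has no explicit angular dependence, and $DU_*=0$. We let $\theta$
range over $SO(3,\mathbb C)$ and define $|\theta|$ as its distance from $SO(3)$,
in a left-invariant Hermitian metric in which $D_1$ and $D_2$ have unit length.
The flow of $D_A$ for a complex time $\zeta$ changes $|\theta|$ by at most
$|\zeta|$. The estimates of the Appendix hold, with constants independent of
$\ell$, $N$ and $\kappa$.

Let $T$ be the supremum of $|y-x|$ on ${\cal W}$, and set $\ell=4NT$. On a ball
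about $U_*$ whose radius is a small fixed multiple of ${\rm e}^{-\kappa T}$,
the map~(\ref{map}) has Lipschitz constant at most $C(1/N+\sqrt{T/\kappa})$.
Choose $N$ and $\kappa$ to make this less than $1/2$. The function $f$ is
entire on $SO(3,\mathbb C)$, and $\sigma$ and $k$ are analytic expressions in
$\varepsilon f$, $\varepsilon Df$ and $\varepsilon D^2f$. As $\varepsilon\to0$,
the data ${\cal D}$ therefore tend to those of the sphere in the norm of the
Appendix. For small $\varepsilon$ the ball is preserved and there is a fixed
point, which tends to $U_*$. The iteration takes real tensor fields to real
tensor fields. As in Sec.~\ref{subsec:4.2}, we obtain an analytic vacuum metric
on $0<x\leq y<y_1$, with $U$ and its angular derivatives bounded. For small $y$
it is the metric of Theorem~\ref{th1}.

Taking the trace of Eq.~(\ref{eq}) multiplied by $q$ removes the commutator and
leaves
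\be
L\left(\tr q^2\right)+(\dv_\sigma b)\,\tr q^2=O(x/y^2). \label{cons}
\ee
At $x=0$, this is the analogue without symmetry of the conservation law used in
Ref.~\cite{TM}. Integrate it along $L$, at fixed $x$, from $\sqrt x$ to $y$. At
the initial point $q=c\hat k+O(\sqrt x)$ by Eq.~(\ref{qest}), and the
right-hand side contributes $O(\sqrt x)$. The vector $b$ and its angular
derivatives converge uniformly as $x\to0$, so
\be
\lim_{x\to0}\tr q^2=c^2\,\tr\hat k^2(\theta_0)\,
\exp\left(-\int_0^y\dv_\sigma b\;d\tilde y\right).
\ee
The integral is taken along the generator of the first wavefront through
$(y,\theta)$, and $\theta_0$ is its starting point. Equation~(\ref{Sachs})
again turns a non-zero limit into unbounded tidal forces.

\begin{theorem}\label{th4}
Given $f$ and $y_1$, for small $\varepsilon\neq0$ the analytic vacuum matched
across $S_\varepsilon$ exists on $0<x\leq y<y_1$. Every generator of the first
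wavefront that starts at a non-umbilic point is singular for all $0<y<y_1$.
\end{theorem}

\subsection{Asymptotically flat bodies that are not balls}

Choose the unit of length so that $K=1$. Then $a=2(1-\cos\eta)$, with
$0<\eta<2\pi$. Let the dust fill the inside of $S_\varepsilon$, with
$\chi_0<\pi/2$. Fix $\eta_1\in(0,\pi)$ and apply Theorem~\ref{th4} with
$y_1>2\pi-\eta_1$. By uniqueness, the reflection $\eta\to2\pi-\eta$ extends to
an isometry of the vacuum near ${\cal B}$. Its fixed set is the spacelike slice
$x+y=2\pi$. The extrinsic curvature of this slice vanishes near ${\cal B}$ and,
by analyticity, everywhere. Its scalar curvature is then zero.

Let $r(y)$ be the areal radius of the unperturbed slice, which increases with
$y$. Dragging $\theta$ along $b$, write the perturbed 3-metric as
$u^2dr^2+\gamma_r$. The metrics $\gamma_r$ are close, with their derivatives,
to the round metrics of radius $r$. Cut off the difference beyond
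$y=2\pi-\eta_1$, and continue with round metrics to $r=\infty$. For small
$\varepsilon$, both ${\cal K}$ and the trace $\bar H$ of
$\bar A=\gamma_r^{-1}\partial_r\gamma_r/2$ are positive.

Following Bartnik \cite{Bartnik}, we restore zero scalar curvature by solving
\be
\bar H\partial_ru=u^2\Delta u
+\left(\partial_r\bar H+\frac{\bar H^2+\tr\bar A^2}{2}\right)u-{\cal K}u^3
\ee
outward, with $\Delta$ the Laplacian of $\gamma_r$. The maximum principle
bounds $u$ above and away from zero on finite intervals, so this parabolic
equation has a smooth solution on each of them. By uniqueness, $u$ is unchanged
where $\gamma_r$ is. In the round region, any smooth positive initial value
gives a solution for all $r$ and an asymptotically flat metric \cite{Bartnik,ST}.

Together with the dust at rest at $\eta=\pi$, this metric gives complete
time-symmetric initial data. The FLRW body with $\eta_1<\eta<2\pi-\eta_1$ and
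the vacuum triangle $\eta_1<x\leq y<2\pi-\eta_1$ form a development of their
inner part, because $x$ and $y$ are monotonic along causal curves. The outer
part evolves by the vacuum equations.

\begin{theorem}\label{th5}
For every $\eta_1\in(0,\pi)$ there are complete, asymptotically flat initial
data, consisting of a non-spherical dust body and a smooth vacuum, with a
development in which the body is exactly FLRW for $\eta_1<\eta<2\pi-\eta_1$.
\end{theorem}

\section{Discussion and conclusions}
\label{sec:7}

Two features of the relativistic ball of Ref.~\cite{FA}, that it consists of
dust and that its surface is comoving, do not depend on its shape. The same is
true of the absence of a magnetic Weyl tensor at the surface. Curvature
components with at most one normal index are continuous across ${\cal B}$, and
in vacuum they determine the Weyl tensor. For any shape, the dust particles on
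${\cal B}$ find the electric and magnetic parts
\be
E_{ab}=\frac{4\pi\rho}{3}\left(g_{ab}+u_au_b-3n_an_b\right),\qquad H_{ab}=0
\ee
on the vacuum side, exactly as for a sphere.

The shape is registered instead by the shear of the light fronts emitted by the
surface. Near the Big Bang the fronts are emitted so close together that a
finite $\hat k$ builds up into a singular wave. In collapse the wave is
incoming, as Tod and Mena suggested for cylinders. A non-spherical isolated
body can remain exactly FLRW until arbitrarily high densities
(Theorem~\ref{th5}). In the classes of solutions considered here, it can do so
up to the singularity only if a singular wavefront arrives at that very moment.

The results have definite limits. They use the FLRW geometry arbitrarily close
to the singularity, so they complement the theorems of Refs.~\cite{Mars,NV},
which require a stationary vacuum but are local in time. For shapes far from a
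sphere, we have constructed the singular wavefront only for a short time. We
have not excluded smooth, non-analytic vacua that violate Eq.~(\ref{tame}).
Within these limits, the roundness of the body in the Newtonian analogy is a
theorem in GR as well. It follows from regularity near the Big Bang, whereas
in Newtonian gravity it follows from the condition at infinity.

\appendix
\section{Estimates for the integral equation}

We adapt the weighted norms used for the Cauchy-Kovalevskaya theorem by Nagumo,
Nishida and Walter \cite{CK}. Separating an explicit singular linear part is
standard in Fuchsian analysis \cite{AR}. For analytic solutions of the
characteristic problem in null coordinates, see Ref.~\cite{CN}.

Let $0<\psi<\pi/16$, and let ${\cal W}$ be the convex set of complex pairs
$(x,y)$ with
\begin{align}
&|\arg x|,|\arg y|<\psi,\qquad {\rm Re}\,x,\,{\rm Re}\,y<y_1,\nonumber\\
&{\rm Re}\,x<(1+\psi)\,{\rm Re}\,y .
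\end{align}
On ${\cal W}$, the ratio $s$ is bounded and ${\rm Re}\,\varphi_0\geq1/2$. With
each point, ${\cal W}$ contains the triangle ${\cal T}$ with vertices $(x,y)$,
$(x,x)$ and $(y,y)$. Integrals are taken along the two sides ending at $(x,y)$,
and tildes denote running values. On ${\cal T}$ we have $|\tilde y|\leq C|y|$.

The operator ${\cal M}$ is an integral in $\tilde s$ with bounded coefficients,
since $d\tilde x/y=d\tilde s$ on one side and
$\tilde s\,d\tilde y/\tilde y=-d\tilde s$ on the other. On the first side,
$|d\tilde s|=d|1-\tilde s|$. On the second, $\tilde y=x+\tau(y-x)$ gives
$d\ln(1-\tilde s)=\tilde s\,d\tau/\tau$, and therefore
$d|1-\tilde s|=\cos(\arg\tilde s)\,|d\tilde s|$. In both cases
$|d\tilde s|\leq2\,d|1-\tilde s|$. By induction, at fixed $\theta$,
\be
|{\cal M}^nU|\leq\frac{(C|1-s|)^n}{n!}\,\sup_{\cal T}|U| . \label{A1}
\ee
The Neumann series for $(1-{\cal M})^{-1}$ converges. The same estimate holds
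for continuous functions on a real triangle.

Given $\ell,N>0$ and $\kappa\geq0$, define
\be
\delta=1-\frac{|\theta|+N|y-x|}{\ell}.
\ee
For functions holomorphic where $(x,y)\in{\cal W}$ and $\delta>0$, set
\begin{align}
\|U\|&=\sup{\rm e}^{-\kappa|y-x|}\left(|U|+\delta^{1/2}|DU|\right),\\
[F]&=\sup{\rm e}^{-\kappa|y-x|}\,\delta^{1/2}|F| .
\end{align}
The first norm defines a Banach space. The operator ${\cal M}$ commutes with
$D$, and on ${\cal T}$ we have $|\tilde y-\tilde x|\leq|y-x|$ and
$\tilde\delta\geq\delta$. Hence $(1-{\cal M})^{-1}$ is bounded in this norm,
uniformly in $\ell$, $N$ and $\kappa$.

Cauchy's estimate on a disc of radius $\ell\delta/2$ in the direction $D_A$
gives
\be
|DF|\leq\frac{C}{\ell}\,\delta^{-3/2}\,{\rm e}^{\kappa|y-x|}\,[F].
\ee
At distance $t$ from $(x,y)$ along either path of integration,
$\tilde\delta=\delta+Nt/\ell\leq1$ and $|\tilde y-\tilde x|=|y-x|-t$.
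Therefore
\begin{align}
\int\frac{\tilde\delta^{-3/2}}{\ell}\,dt&\leq\frac{2}{N}\,\delta^{-1/2},\\
\int{\rm e}^{-\kappa t}\,\tilde\delta^{-1/2}\,dt&\leq
\min\left\{\frac{2\ell}{N},\sqrt{\frac{\pi\ell}{N\kappa}}\right\}.
\end{align}
The extra factor $\tilde y/y$ in the equation for $\beta$ is bounded, and we
obtain
\be
\|{\cal I}F\|\leq C\left(\frac1N
+\min\left\{\frac{\ell}{N},\sqrt{\frac{\ell}{N\kappa}}\right\}\right)[F].
\label{A2}
\ee

Finally, write $F=F_0(U)+F_1(U)\,DU$. Suppose that $U$ and $\bar U$ stay within
a small fixed pointwise distance of the reference solution $U_0$ or $U_*$, and
that $\delta^{1/2}|DU|$ and $\delta^{1/2}|D\bar U|$ are bounded. Then $F_0$,
$F_1$ and their derivatives with respect to $U$ are bounded. The identity
\begin{align}
F(U)-F(\bar U)&=F_0(U)-F_0(\bar U)+F_1(\bar U)\,D(U-\bar U)\nonumber\\
&\quad+\left(F_1(U)-F_1(\bar U)\right)DU
\end{align}
gives
\be
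[F(U)]\leq C,\qquad [F(U)-F(\bar U)]\leq C\,\|U-\bar U\| . \label{A3}
\ee

\end{document}
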